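\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}{Fact}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}

\title{The Optimal Tradeoff Between Queries and Bias\\ for Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Podder, Yao and Ye asked how much of the bias of a $T$-query quantum algorithm for a symmetric function can be retained by a classical algorithm with $m$ queries. Huang, Li, Ye and Zheng recently settled the case where $m$ is a large multiple of $T^2$. We determine the loss for every $m$, up to a factor polynomial in $2+T^2/m$. For $m\ge 2T$, let
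\[
E=\frac{m+2T}{2}\ln\Big(1+\frac{2T}{m}\Big)+\frac{m-2T}{2}\ln\Big(1-\frac{2T}{m}\Big)=\Theta\Big(\frac{T^2}{m}\Big).
\]
We prove the following.
\begin{enumerate}
\item For every partial symmetric function over every finite alphabet, quantum bias $\beta$ with $T$ queries implies classical bias $\beta e^{-E}/\mathrm{poly}(2+E)$ with $m$ nonadaptive queries. This holds on every input and for arbitrarily small $\beta$.
\item A loss of $\Omega(e^{E})$ is unavoidable, even for total symmetric Boolean functions. In particular, the fine-grained Watrous conjecture is false.
\item Losing at most a factor $T^\gamma$ in bias, as the conjecture allows, takes $(2+o(1))T^2/(\gamma\ln T)$ classical queries in the worst case, instead of the conjectured $O(T)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A function $f:D\to\{0,1\}$ with $D\subseteq\Sigma^n$ is \emph{symmetric} if permuting the input positions preserves both $D$ and $f$. It is \emph{Boolean} if $\Sigma=\{0,1\}$. Watrous conjectured that symmetry rules out superpolynomial quantum speedups. Aaronson and Ambainis \cite{AA14} proved this for functions that are also invariant under relabeling the symbols, and Chailloux \cite{Cha19} removed that assumption.

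Podder, Yao and Ye \cite{PYY23} began the study of the same question for success probabilities close to $1/2$. An algorithm has \emph{bias} $\beta$ if it is correct with probability at least $1/2+\beta$ on every input in $D$. Let $\delta_Q(f,T)$ and $\delta_C(f,m)$ be the best biases achievable with $T$ quantum queries and with $m$ classical queries.

\begin{conjecture}[Fine-grained Watrous conjecture \cite{PYY23}]\label{conj}
For some constant $c\ge2$, all partial symmetric $f$ and all $T$ satisfy $\delta_C(f,cT)\ge\delta_Q(f,T)/\mathrm{poly}(T)$.
\end{conjecture}

Their general simulation theorem concerns total symmetric Boolean functions. It turns quantum bias $\beta$ with $T$ queries into classical bias $\Omega(\delta\beta^2)$ with $O(T^2)$ queries, on a $1-\delta$ fraction of the inputs. Huang, Li, Ye and Zheng \cite{HLYZ26} have since shown that $O(T^2)$ queries preserve any bias $\beta\le1/3$, for all partial symmetric functions over all finite alphabets. Neither result applies to $o(T^2)$ classical queries, the range with which Conjecture~\ref{conj} is concerned.

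\subsection{Our Motivation and Contribution}

These statements all concern one quantity,
\[
\rho(T,m)=\inf_f\frac{\delta_C(f,m)}{\delta_Q(f,T)},
\]
where $f$ ranges over the partial symmetric functions with $\delta_Q(f,T)>0$, of every input length and over every finite alphabet. The parity of $2T$ bits gives $\rho(T,m)=0$ for $m<2T$. We treat all remaining $m$. For $m\ge d\ge1$ define, with $0\ln0=0$,
\[
E(d,m)=\frac{m+d}{2}\ln\Big(1+\frac dm\Big)+\frac{m-d}{2}\ln\Big(1-\frac dm\Big).
\]
Thus $E(2T,2T)=T\ln4$, and $E(2T,m)=(2+o(1))T^2/m$ when $m/T\to\infty$. Our contributions are as follows.
\begin{enumerate}
\item We give a simulation for every $m\ge2T$ whose loss depends on neither the bias, the input length nor the alphabet (Theorem~\ref{th:main}).
\item We show that its exponent is optimal (Theorem~\ref{th:hard}). This refutes Conjecture~\ref{conj} and identifies the statement that replaces it (Corollary~\ref{cor:main}).
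\item For Boolean inputs, we give a separate short proof that has a better prefactor and applies to all bounded polynomials (Theorem~\ref{th:bool}).
\end{enumerate}

The \emph{signed mean} of an algorithm on input $x$ is the expectation of $(-1)^{\mathrm{output}}$. For a function $g$ on $\Sigma^n$, let $\bar g(x)$ be the average of $g$ over all permutations of the positions of $x$.

\begin{theorem}\label{th:main}
There is an absolute constant $c$ with the following property. Let $m\ge2T\ge2$, $E=E(2T,m)$ and $K=(2+E)^ce^{E}$. For every $T$-query quantum algorithm on $\Sigma^n$ with signed mean $g$, there is a nonadaptive randomized algorithm with at most $m$ queries whose signed mean is exactly $\bar g(x)/K$ for every $x\in\Sigma^n$. Hence every partial symmetric function $f$ satisfies
\[
\delta_C(f,m)\ \ge\ (2+E)^{-c}\,e^{-E}\,\delta_Q(f,T).
\]
\end{theorem}

\begin{theorem}\label{th:hard}
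Let $m\ge2T$ and suppose that $E=E(2T,m)\ge1$.
\begin{enumerate}
\item[(a)] Some partial symmetric Boolean function has $\delta_Q(f,T)\ge0.49$ and $\delta_C(f,m)\le2e^{-E}$.
\item[(b)] Some total symmetric Boolean function has $\delta_Q(f,T)>0$ and $\delta_C(f,m)\le5e^{-E}\delta_Q(f,T)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For all $m\ge2T$, with $E=E(2T,m)$,
\[
(2+E)^{-c}e^{-E}\ \le\ \rho(T,m)\ \le\ 5e^{-E}.
\]
In particular, the following hold, also when $f$ is restricted to total Boolean functions.
\begin{enumerate}
\item[(a)] $\rho(T,2T)=4^{-T}e^{O(\log (T+1))}$, and $\rho(T,m)=e^{-\Theta(T)}$ as $T\to\infty$ with $2T\le m=O(T)$. So Conjecture~\ref{conj} is false.
\item[(b)] For fixed $\gamma>0$, the least $m$ with $\rho(T,m)\ge T^{-\gamma}$ is $(2+o(1))T^2/(\gamma\ln T)$.
\item[(c)] $\rho(T,m)$ is bounded away from zero if and only if $m\ge 2T$ and $m=\Omega(T^2)$.
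\end{enumerate}
\end{corollary}

The ``if'' direction of (c) is essentially the theorem of \cite{HLYZ26}, which we obtain by a different method.

\begin{theorem}\label{th:bool}
Let $g:\{0,1\}^n\to[-1,1]$ be a polynomial of degree at most $d$, let $m\ge d\ge1$, and let $E=E(d,m)$. There is a nonadaptive randomized algorithm with at most $m$ queries and signed mean $\bar g/K$, where $K=O\big((1+E)^{1/4}e^{E}\big)$.
\end{theorem}

The signed mean of a $T$-query quantum algorithm has degree at most $2T$ \cite{BBC+01}. For Boolean functions, the worst ratio of biases therefore lies between $\Omega((1+E)^{-1/4}e^{-E})$ and $5e^{-E}$.

\subsection{Proof Techniques}

\subsubsection{The Lower Bound on the Classical Bias}
We first replace the input by independent samples from an unknown distribution $p$, and seek a bounded, exactly unbiased estimator of the quantum signed mean. Exactness allows us to return to worst-case inputs at no cost (Lemma~\ref{lem:transfer}).

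Let $\phi$ be a vector with $|\phi_s|^2=p_s$. We write the signed mean as $\langle\phi^{\otimes m}|\Omega|\phi^{\otimes m}\rangle$ for an operator $\Omega$ that does not depend on $\phi$. Its diagonal entries give the estimator. To build $\Omega$, we run a compressed oracle that draws copies of $\phi$ from one symmetric register and deposits them in a second one. The simulation is exact but not unitary, and the work lies in bounding $\|\Omega\|$.

The following picture explains the exponent. Put $d=2T$, and imagine that the two registers hold copies of vectors at angle $\vartheta$. Each of the $d$ oracle calls uses one copy and increases the norm by at most $1+\sin\vartheta$. Moving each of the other $m-d$ copies multiplies the norm by $\cos\vartheta$. The maximum of $(1+\sin\vartheta)^d\cos^{m-d}\vartheta$ is $e^E$. In the proof, a normalized sum of transpositions takes the place of $\sin^2\vartheta$. The estimates for this operator do not involve the size of the alphabet.

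\subsubsection{The Upper Bound on the Classical Bias}
If $|x|/n=\sin^2(\theta/2)$, then $T$ Grover iterations produce the signed mean $\cos2T\theta$. A contour shift shows that a classical algorithm has Fourier coefficient at most about $e^{-E}$ at this frequency. We choose functions on which any successful algorithm must have a large coefficient there.

\subsection{Related Work}

The closest simulation result is \cite{HLYZ26}. It approximates a compressed permutation oracle on a random sample and corrects the error by a geometric series, whose convergence requires a sample size that is a large multiple of $T^2$. Amidi \cite{Ami26} determines the polynomial exponents for other symmetry groups at bounded error. Montanaro, Nishimura and Raymond \cite{MNR08} showed that classical and quantum query complexities differ by at most a factor of two when any positive bias is allowed.

Our compression step follows Zhandry's compressed oracle \cite{Zha19}. Using copies of a state in place of a reflection about it is a known idea \cite{HL11,LMR14,SGSV24}, and Tang, Wright and Zhandry \cite{TWZ25} use it to simulate state-preparation queries from samples. Those simulations are approximate. Lemma~\ref{lem:transfer} is the classical uniqueness of symmetric unbiased estimators \cite{Hal46}. The case $m=d$ of Theorem~\ref{th:bool} concerns the condition number of the Bernstein basis, which is known to be of order $2^d$ \cite{Lyc78}.

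Bogdanov, Mande, Thaler and Williamson \cite{BMTW19} used the decay of Chebyshev coefficients to show that symmetric $d$-wise indistinguishable distributions are $O(m^{3/2})e^{-\Omega(d^2/m)}$-indistinguishable on $m\le n/64$ bits. Williamson \cite{Wil21,Wil26} sharpened such bounds. Theorem~\ref{th:hard} rests on the same phenomenon. A weaker form of part (a), already enough to refute Conjecture~\ref{conj}, can be deduced from \cite{BMTW19} and Grover's iteration, although to our knowledge this has not been pointed out.

\subsection{Organization}
Section~\ref{sec:pre} fixes the model and gives the reduction to independent samples. Sections~\ref{sec:main} and~\ref{sec:bool} prove Theorems~\ref{th:main} and~\ref{th:bool}. Section~\ref{sec:hard} proves Theorem~\ref{th:hard} and Corollary~\ref{cor:main}. Section~\ref{sec:con} states what remains open.

\section{Preliminary}\label{sec:pre}

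\subsection{Query Models}
A quantum algorithm acts on a finite-dimensional space $\cW$ that includes an index register. We allow any query of the form $\sum_i|i\rangle\langle i|\otimes W_{i,x_i}$ with known unitaries $W_{i,s}$. This covers the standard oracle, its inverse and its controlled version. After purification, the output is given by a unitary observable with eigenvalues $\pm1$. Unfolding its expectation expresses the signed mean of a $T$-query algorithm as
\begin{equation}\label{eq:unfold}
g(x)=\langle\psi_0|U_dO^{(d)}_xU_{d-1}\cdots U_1O^{(1)}_xU_0|\psi_0\rangle,\qquad
O^{(t)}_x=\sum_i|i\rangle\langle i|\otimes W_{t,i,x_i},
\end{equation}
where $d=2T$ and the unitaries $U_t$ do not depend on $x$.

An algorithm has bias $\beta$ for $f$ exactly when $(-1)^{f(x)}g(x)\ge2\beta$ on $D$. For symmetric $f$, this inequality passes from $g$ to $\bar g$. So the second assertion of Theorem~\ref{th:main} follows from the first.

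\subsection{Independent Samples}

\begin{lemma}\label{lem:transfer}
Let $g:\Sigma^n\to[-1,1]$ and $K\ge1$. Suppose that $A:\Sigma^m\to[-K,K]$ satisfies
\[
\EE_{z\sim p^{\otimes m}}A(z)=\EE_{x\sim p^{\otimes n}}g(x)
\]
for every distribution $p$ on $\Sigma$. Then some nonadaptive algorithm with at most $m$ queries has signed mean $\bar g(x)/K$ for every $x$.
\end{lemma}

\begin{proof}
If $m\ge n$, read the whole input. Otherwise, query a uniformly random tuple $I$ of $m$ distinct positions, and output a bit with signed mean $A(x_I)/K$. The function $x\mapsto\EE_IA(x_I)-\bar g(x)$ is symmetric and has mean zero under every $p^{\otimes n}$. This mean is a homogeneous polynomial in $p$ whose coefficients are positive multiples of the values of the function. The polynomial vanishes on the simplex, so all these values are zero.
\end{proof}

\subsection{Miscellaneous}
Direct calculation gives the following.

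\begin{Fact}\label{fact:E}
For $m\ge d\ge1$,
\[
E(d,m)=\sup_{\eta\ge0}\,(d\eta-m\ln\cosh\eta)=\sum_{l\ge1}\frac{d^{2l}}{2l(2l-1)m^{2l-1}},
\qquad \frac{d^2}{2m}\le E(d,m)\le\frac{d^2\ln2}{m}.
\]
\end{Fact}

\begin{Fact}\label{fact:cosh}
For complex $\theta$, we have $|\sin^2(\theta/2)|+|\cos^2(\theta/2)|=\cosh(\operatorname{Im}\theta)$.
\end{Fact}

\section{The Lower Bound on the Classical Bias over an Arbitrary Alphabet}\label{sec:main}

Fix an algorithm in the form \eqref{eq:unfold} and an integer $m\ge d=2T$. Write $E=E(d,m)$ and $G(p)=\EE_{x\sim p^{\otimes n}}g(x)$.

\subsection{Operators on Symmetric Subspaces}

Let $\cH=\mathbb{C}^\Sigma$, let $\Sym^a$ be the symmetric subspace of $\cH^{\otimes a}$, and let $\cR_{a,b}=\Sym^a\otimes\Sym^b$. We call its two sets of tensor factors the \emph{first} and \emph{second group}. In $\cR_{a,b}\otimes\cH$, the last factor is the \emph{cell}, denoted $\circ$. The operator $F_{ij}$ swaps factors $i$ and $j$. Everything in this subsection remains valid with additional registers, on which the operators act as the identity.

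For $a\ge1$, single out a factor $*$ of the first group, and let $\Pi_*$ symmetrize it with the second group. The \emph{transfer} $\tau:\cR_{a,b}\to\cR_{a-1,b+1}$ is the restriction of $\Pi_*$. On $\cR_{a,b}\otimes\cH$, let $\Pi_1$ and $\Pi_2$ symmetrize the cell with the first and the second group. We identify their ranges with $\cR_{a+1,b}$ and $\cR_{a,b+1}$. Define
\[
\cC_0w=\Pi_2w\in\cR_{a,b+1},\qquad
\cC_1w=\Pi_*(1-F_{*\circ})w\in\cR_{a-1,b+1}\otimes\cH\quad(a\ge1).
\]

For a unit vector $\phi\in\cH$, a \emph{$\phi$-vector} is one of the form $w=\phi^{\otimes a}\otimes w_0$, where $\phi^{\otimes a}$ fills the first group. Its \emph{symbol} $w[\chi]$, for $\chi\in\cH$, is obtained from $w_0$ by contracting the second group with $\langle\chi|^{\otimes b}$. Tensor powers span the symmetric subspace. Hence a $\phi$-vector is determined by its symbol, and the $\phi$-vectors, over all $\phi$, span the whole space.

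The inclusion $\cR_{a+1,b}\subseteq\cR_{a,b}\otimes\cH$ and the maps $\tau,\cC_0,\cC_1$ take $\phi$-vectors to $\phi$-vectors. The inclusion puts $\phi$ in the cell of the symbol. A symmetrizer can be dropped under contraction with a power of $\chi$, so
\begin{equation}\label{eq:symbol}
\begin{gathered}
(\tau w)[\chi]=\langle\chi|\phi\rangle\,w[\chi],\qquad
(\cC_0w)[\chi]=\langle\chi|_\circ\, w[\chi],\\
(\cC_1w)[\chi]=\langle\chi|\phi\rangle\,w[\chi]-\phi\otimes\langle\chi|_\circ\, w[\chi].
\end{gathered}
\end{equation}
In particular, $\tau$ commutes with the inclusion, with $\cC_0$ and with $\cC_1$ whenever both compositions are defined. It therefore maps $\ker\Pi_2$ into $\ker\Pi_2$.

Let $Y=\sum_{i<j}(1-F_{ij})$, summed over all pairs among the $a+b$ factors of $\cR_{a,b}$. This operator is positive semidefinite and commutes with every permutation of those factors, hence with $\tau$. For a parameter $0<\lambda\le1$, put
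\[
y_{a,b}=\frac{Y}{(a+1)(b+1)},\qquad
h_{a,b}=1+\sqrt{\lambda\Big(y_{a,b}+\frac1{a+1}+\frac1{b+1}\Big)},\qquad
\kappa_{a,b}=\frac{(a+1)(b+2)}{a(b+1)}.
\]

\begin{lemma}\label{lem:ops}
The following hold.
\begin{enumerate}
\item[(i)] For $a\ge1$, $\tau^\dagger\tau=1-Y/(a(b+1))\le1-y_{a,b}$. For all $a$ and $b$, $0\le y_{a,b}\le1$.
\item[(ii)] If $w=\xi+\zeta$ with $\xi\in\cR_{a+1,b}$ and $\zeta\in\ker\Pi_2$, then
$\langle w|h_{a,b}^{-1}|w\rangle\le\lambda^{-1}\|\xi\|^2+\|\zeta\|^2$.
\item[(iii)] If $w\in\cR_{a,b}\otimes\cH$, then
$\|\cC_0w\|^2+\lambda\kappa_{a,b}^{-1}\|\cC_1w\|^2\le\langle w|h_{a,b}|w\rangle$. For $a=0$ the second term is omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
On vectors symmetric in a set $J$ of factors, the symmetrizer of $J\cup\{i\}$, for $i\notin J$, acts as
\begin{equation}\label{eq:symm}
1-\frac1{|J|+1}\sum_{j\in J}(1-F_{ij}).
\end{equation}

(i) Apply \eqref{eq:symm} with $i=*$ and $J$ the second group. On $\cR_{a,b}$ only pairs from different groups contribute to $Y$, and the $a$ factors of the first group contribute equally. So the sum in \eqref{eq:symm} has expectation $\langle Y\rangle/a$, which gives the formula. The bound $y_{a,b}\le1$ follows from $\tau^\dagger\tau\ge0$, or from $Y=0$ when $a=0$.

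For the other parts, let $Y^+$ be the analogue of $Y$ on all $a+b+1$ factors. It commutes with $Y$, $\Pi_1$ and $\Pi_2$. By \eqref{eq:symm},
\[
Y^+-Y=(a+1)(1-\Pi_1)+(b+1)(1-\Pi_2)\le a+b+2 .
\]
On the eigenspace where $Y^+=v(a+1)(b+1)$, we thus have $h_{a,b}\ge1+\sqrt{\lambda v}$. The restriction of $\Pi_2$ to $\cR_{a+1,b}$ is a transfer. So (i), and its mirror image with the groups exchanged, give on this eigenspace
\begin{equation}\label{eq:angle}
\Pi_1(1-\Pi_2)\Pi_1=v\,\Pi_1,\qquad\Pi_2(1-\Pi_1)\Pi_2=v\,\Pi_2 .
\end{equation}

(ii) It suffices to work in one eigenspace. There, by \eqref{eq:angle},
\[
2|\langle\xi|\zeta\rangle|\le2\sqrt v\,\|\xi\|\|\zeta\|\le\sqrt{\lambda v}\,\big(\lambda^{-1}\|\xi\|^2+\|\zeta\|^2\big).
\]
Hence $\|w\|^2\le(1+\sqrt{\lambda v})(\lambda^{-1}\|\xi\|^2+\|\zeta\|^2)$.

(iii) The case $a=0$ is trivial. Otherwise let $e=(1-F_{*\circ})w$. By \eqref{eq:symm} and the symmetry of the first group,
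\[
\|e\|^2=2\langle w|(1-F_{*\circ})|w\rangle=\frac{2(a+1)}a\,\|(1-\Pi_1)w\|^2 .
\]
Fix $j$ in the second group. The operator $F_{*j}+F_{\circ j}+F_{*\circ}$ has eigenvalues in $\{3,0,-3\}$, and the eigenvalue $3$ occurs only on vectors symmetric in the three factors. Since $F_{*\circ}e=-e$, the vector $e$ is orthogonal to these, so $\langle e|(F_{*j}+F_{\circ j})|e\rangle\le\|e\|^2$. Conjugation by $F_{*\circ}$ shows that the two terms are equal. Now \eqref{eq:symm} gives
\[
\|\cC_1w\|^2=\langle e|\Pi_*|e\rangle\le\frac{1+b/2}{b+1}\,\|e\|^2=\kappa_{a,b}\,\|(1-\Pi_1)w\|^2 .
\]
It remains to bound $\|\Pi_2w\|^2+\lambda\|(1-\Pi_1)w\|^2$. The map $w\mapsto(\Pi_2w,\sqrt\lambda(1-\Pi_1)w)$ is the adjoint of $(\xi,\zeta)\mapsto\xi+\sqrt\lambda\,\zeta$ on $\operatorname{ran}\Pi_2\oplus\ker\Pi_1$. On each eigenspace of $Y^+$, the latter map has squared norm at most $1+\sqrt{\lambda v}$ by \eqref{eq:angle}.
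\end{proof}

\subsection{An Exact Representation of the Signed Mean}

Put
\[
k=\frac md,\qquad b_t=\lfloor kt\rfloor,\qquad\alpha_t=kt-b_t,\qquad j_t=b_t-b_{t-1}-1=k-1+\alpha_{t-1}-\alpha_t\ge0 .
\]
For $0\le t\le d$, define
\[
\cX_t=\bigoplus_{S\subseteq[n],\ |S|\le d-t}\cW\otimes\cR_{m-b_t-|S|,\,b_t}\otimes\cH^{\otimes S}.
\]
Both $\cX_d$ and the summand $S=\emptyset$ of $\cX_0$ are copies of $\cW\otimes\Sym^m$. Let $Z_{t,i}=\sum_{s\in\Sigma}W_{t,i,s}\otimes|s\rangle\langle s|$, a unitary on the workspace and cell $i$.

We define a linear map $\cV_t:\cX_{t-1}\to\cX_t$ block by block. A \emph{block} consists of a value $i$ of the index register and a set $S\not\ni i$ with $|S|\le d-t$. Put $b=b_{t-1}$ and $a=m-b-|S|-1$. Suppressing the other registers, the components at $S$ and $S\cup\{i\}$ are vectors $\xi\in\cR_{a+1,b}$ and $\zeta\in\cR_{a,b}\otimes\cH$. The map acts as follows.
\begin{enumerate}
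\item Form $w=\xi+\zeta\in\cR_{a,b}\otimes\cH$ and $w'=\tau^{j_t}Z_{t,i}\,w$.
\item The new component at $S$ is $\cC_0w'$.
\item If $|S|<d-t$, the new component at $S\cup\{i\}$ is $\cC_1w'$. Otherwise there is no such component.
\end{enumerate}
Components in no block are sent to zero. With $a'=a-j_t=m-b_t-|S|$, we have
\begin{equation}\label{eq:sizes}
a\ge\alpha_{t-1},\qquad a'\ge\alpha_t+(k-1)(d-t),\qquad a'\ge\alpha_t+1\ \text{ if }|S|<d-t .
\end{equation}
So all the maps are defined. Finally, define an operator on $\Sym^m$ by
\[
\Omega=\langle\psi_0|U_d\cV_dU_{d-1}\cdots U_1\cV_1U_0|\psi_0\rangle .
\]

\begin{lemma}\label{lem:exact}
If $\phi$ is a unit vector and $p_s=|\phi_s|^2$, then $\langle\phi^{\otimes m}|\Omega|\phi^{\otimes m}\rangle=G(p)$. Moreover, when $\Omega$ is applied to any vector of $\Sym^m$, we have $\zeta\in\ker\Pi_2$ in every block of every step.
\end{lemma}

\begin{proof}
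Consider the unitary computation on $\cW\otimes\cH^{\otimes n}$ that starts from $\psi_0\otimes\phi^{\otimes n}$ and replaces $O_x^{(t)}$ in \eqref{eq:unfold} by $\sum_i|i\rangle\langle i|\otimes Z_{t,i}$. These operators are diagonal in the cells, so the final overlap with the initial state is $G(p)$. Splitting each cell as $\mathbb{C}\phi\oplus\phi^\perp$ decomposes the state at time $t$ into components $v_{t,S}\in\cW\otimes(\phi^\perp)^{\otimes S}$, with the cells outside $S$ holding $\phi$.

Apply the definition of $\Omega$ to $\phi^{\otimes m}$. We claim that for $|S|\le d-t$, the $S$-component at time $t$ is a $\phi$-vector whose symbol
\begin{itemize}
\item lies in $\cW\otimes(\chi^\perp)^{\otimes S}$ for every $\chi$, and
\item equals $v_{t,S}$ at $\chi=\phi$.
\end{itemize}
This holds at $t=0$ and is preserved by each $U_t$. By \eqref{eq:symbol}, a block changes the symbols only through the workspace, cell $i$ and scalar factors. The cell of $(\cC_1w')[\chi]$ is orthogonal to $\chi$, so the first property is preserved. At $\chi=\phi$, the block restores the content of cell $i$, applies $Z_{t,i}$, and splits the cell along $\mathbb{C}\phi\oplus\phi^\perp$. This is exactly the evolution of $(v_{t-1,S},v_{t-1,S\cup\{i\}})$, so the second property is preserved.

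The second property at $t=d$ gives the identity. The first gives $\Pi_2\zeta=0$ for the initial vector $\phi^{\otimes m}$. Such vectors span $\Sym^m$, and the condition is linear.
\end{proof}

\subsection{The Norm of the Representation}

Put $u=1-k^{-2}$. Let $\nu=74$ if $k\le2$, and $\nu=0$ if $k>2$. For $\Psi$ in a summand of $\cX_t$ whose first group has size $a$, define
\[
N_t(\Psi)=(a+1)^\nu\Big((1-\alpha_t)\|\Psi\|^2+\frac{\alpha_t}u\|\tau\Psi\|^2\Big),
\]
and add these quantities over the summands. Here and below, a term with coefficient $\alpha_t=0$ is omitted. If $\alpha_t>0$, then $u>0$ and $a\ge1$, so the definition makes sense. The term involving $\tau$ accounts for the fractional part of $kt$. The factor $(a+1)^\nu$ will absorb the errors that arise when the first group is small.

\begin{lemma}\label{lem:step}
Let $\Psi\in\cX_{t-1}$ satisfy $\zeta\in\ker\Pi_2$ in every block. Then, with $0^0=1$,
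\[
N_t(\cV_t\Psi)\le(1+1/k)^2\,u^{j_t}\,e^{\Delta_t}\,N_{t-1}(\Psi).
\]
If $k\le2$, then $\Delta_t=O(1/t)$. If $k>2$ and $r=\min\{t,d+1-t\}$, then $\Delta_t=O(1)$ for $r=1$, and $\Delta_t=O(\min\{1/r,1/\sqrt{kr}\})$ for $r\ge2$.
\end{lemma}

\begin{proof}
Both sides add over blocks, so fix a block. Write $j=j_t$, $\alpha=\alpha_{t-1}$ and $\alpha'=\alpha_t$. Take $\lambda=\big(\frac{a+1}{a+2}\big)^{72}$ if $k\le2$, and $\lambda=1$ if $k>2$. Abbreviate $y_l=y_{a-l,b+l}$ and $h_l=h_{a-l,b+l}$.

\emph{Step 1: reduction to scalars.}
We have $(a+2)^\nu\ge\lambda^{-1}(a+1)^\nu$. Apply Lemma~\ref{lem:ops}(ii) to $(\xi,\zeta)$ and, if $\alpha>0$, to $(\tau\xi,\tau\zeta)$. The block contributes to $N_{t-1}(\Psi)$ at least
\begin{equation}\label{eq:in}
(a+1)^\nu\Big((1-\alpha)\langle w|h_0^{-1}|w\rangle+\frac\alpha u\langle\tau w|h_1^{-1}|\tau w\rangle\Big).
\end{equation}

Suppose that the component $\cC_1w'$ is kept. We choose $\bar\kappa\ge1$ such that
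\[
(a')^\nu\le(a'+1)^\nu\,\bar\kappa\,\lambda/\kappa
\]
for $\kappa=\kappa_{a-j,b+j}$ and, if $\alpha'>0$, for $\kappa=\kappa_{a-j-1,b+j+1}$. In the latter case $a'\ge2$ by \eqref{eq:sizes}. For $k>2$, let $\bar\kappa$ be the larger of these values of $\kappa$. For $k\le2$, each of them is at most $\big(\frac{a'+1}{a'}\big)^2\frac{b+2}{b+1}$, so $\bar\kappa=\frac{b+2}{b+1}$ works. If $\cC_1w'$ is not kept, let $\bar\kappa=1$.

Apply Lemma~\ref{lem:ops}(iii) to $w'$ and, if $\alpha'>0$, to $\tau w'$. Since $\tau$ commutes with $\cC_0$ and $\cC_1$, the block contributes to $N_t(\cV_t\Psi)$ at most
\begin{equation}\label{eq:out}
(a+1)^\nu\,\bar\kappa\Big((1-\alpha')\langle w'|h_j|w'\rangle+\frac{\alpha'}u\langle\tau w'|h_{j+1}|\tau w'\rangle\Big).
\end{equation}

The unitary $Z_{t,i}$ commutes with $Y$ and $\tau$. Hence \eqref{eq:in} and \eqref{eq:out} both add over the eigenspaces of $Y$. Fix one of them. We may assume that $\tau^j$ is nonzero on it, since otherwise \eqref{eq:out} vanishes. Let $l$ range over the indices $0\le l\le\min\{j+1,a\}$ for which $\tau^l$ is nonzero on it. Then $y_l\in[0,1]$ and $h_l$ are scalars, and so is the value $u_l$ of $\tau^\dagger\tau$ on $\cR_{a-l,b+l}$ when $l<a$. Put $y=\min_ly_l$ and $h=\max_lh_l$. The ratio of \eqref{eq:out} to \eqref{eq:in} is at most $\bar\kappa h^2R$, where
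\[
R=\frac{u_0\cdots u_{j-1}\,(1-\alpha'+\alpha'u_j/u)}{1-\alpha+\alpha u_0/u}.
\]

\emph{Step 2: the transfers.}
Let $\sigma=k^2/(k+1)$. We claim that
\begin{equation}\label{eq:R}
R\le u^j\exp\big(-\sigma(y-k^{-2})\big).
\end{equation}
For $k=1$ this holds because $R=1$ and $y\le1$. For $k>1$, put $z_l=u_l/u$. Define a continuous piecewise linear function by
\[
\Phi(l+\beta)=z_0\cdots z_{l-1}\big(1+\beta(z_l-1)\big),\qquad 0\le\beta<1.
\]
Then $R=u^j\,\Phi(j+\alpha')/\Phi(\alpha)$. By Lemma~\ref{lem:ops}(i), $u_l\le1-y$, so
\[
(\ln\Phi)'=\frac{z_l-1}{1+\beta(z_l-1)}\le z_l-1\le\frac{k^{-2}-y}u .
\]
Integrating over $[\alpha,j+\alpha']$, which has length $k-1=\sigma u$, proves \eqref{eq:R}.

\emph{Step 3: the query.}
By \eqref{eq:R}, it suffices to prove
\begin{equation}\label{eq:goal}
\ln\bar\kappa+2\ln h\le2\ln(1+1/k)+\sigma(y-k^{-2})+\Delta_t .
\end{equation}
Concavity of the logarithm and $2\sqrt{\Lambda v}\le\Lambda/k+kv$ give, for $\Lambda\ge1$ and $v\ge0$,
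\begin{equation}\label{eq:tangent}
2\ln\big(1+\sqrt{\Lambda v}\big)\le2\ln(1+1/k)+\sigma(v-k^{-2})+\frac{\Lambda-1}{k+1}.
\end{equation}
We distinguish three cases.

i) Suppose $k\le2$. Then $j\le1$, so $l\le\min\{2,a\}$ and $\frac1{a-l+1}\le\frac4{a+2}$. Comparing the denominators of the $y_l$ gives $y_l\le y(1+\frac8{a+2})(1+\frac2{b+1})$. With $\bar y=\max\{y,1/16\}$, we obtain
\[
y_l+\frac1{a-l+1}+\frac1{b+l+1}\le\bar y\,\exp\Big(\frac{72}{a+2}+\frac{18}{b+1}\Big).
\]
Now $\lambda\le e^{-72/(a+2)}$ and $b+1\ge t$. Hence $h\le e^{9/t}(1+\sqrt{\bar y})$ and $\bar\kappa\le e^{1/t}$. If $y\ge1/16$, then \eqref{eq:tangent} with $\Lambda=1$ gives \eqref{eq:goal} with $\Delta_t=19/t$. If $y<1/16$, the same conclusion follows from
\[
2\ln\tfrac54<2\ln\tfrac32-\tfrac13\le2\ln(1+1/k)-\tfrac1{k+1}\le2\ln(1+1/k)+\sigma(y-k^{-2}).
\]

ii) Suppose $k>2$ and $r=1$. Then $\bar\kappa\le4$, $h\le3$ and $\sigma k^{-2}\le1/3$, so $\Delta_t=O(1)$ suffices.

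iii) Suppose $k>2$ and $r\ge2$. By \eqref{eq:sizes}, $a-l+1\ge a'\ge kr/4$. Also $b+l+1\ge k(t-1)\ge kr/2$. Since $l\le2k$, it follows that
\[
\bar\kappa=1+O\Big(\frac1{kr}\Big),\qquad h\le1+\sqrt{\Lambda y+\epsilon},\qquad\text{where }\
\Lambda=\Big(1+\frac8r\Big)\Big(1+\frac4r\Big),\quad\epsilon=\frac6{kr}.
\]
Applying \eqref{eq:tangent} with $v=y+\epsilon$ proves \eqref{eq:goal} with $\Delta_t=O(1/r)$. Alternatively, $h\le(1+\sqrt{\Lambda y})(1+\sqrt\epsilon)$. Applying \eqref{eq:tangent} with $v=y$ then proves \eqref{eq:goal} with $\Delta_t=O(1/\sqrt{kr})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Each $U_t$ preserves $N_t$. On the initial summand, $N_0=(m+1)^\nu\|\cdot\|^2$, and on $\cX_d$, $N_d=\|\cdot\|^2$. Since $\sum_tj_t=m-d$, Lemmas~\ref{lem:exact} and~\ref{lem:step} give
\[
\ln\|\Omega\|\le d\ln\Big(1+\frac1k\Big)+\frac{m-d}2\ln\Big(1-\frac1{k^2}\Big)+\frac\nu2\ln(m+1)+\frac12\sum_{t=1}^d\Delta_t .
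\]
The first two terms add up to $E$. If $k\le2$, the rest is $O(\log(d+1))$, and $E\ge d/4$ by Fact~\ref{fact:E}. If $k>2$, the rest is
\[
O\Big(1+\sum_{r\le k}\frac1{\sqrt{kr}}+\sum_{k<r\le d}\frac1r\Big)=O\big(\log(2+d/k)\big),
\]
and $d/k\le2E$. In both cases $\|\Omega\|\le(2+E)^ce^E$ for an absolute constant $c$.

For $z\in\Sigma^m$, let $e_z\in\Sym^m$ be the normalized sum of the distinct rearrangements of $|z\rangle$. Define $A(z)=\operatorname{Re}\langle e_z|\Omega|e_z\rangle$, so that $|A|\le\|\Omega\|$. Given $p$, choose $\phi_s=\sqrt{p_s}\,\omega_s$ with independent uniform phases $\omega_s$. Averaging over the phases removes the cross terms between different histograms:
\[
\EE_\omega\,|\phi^{\otimes m}\rangle\langle\phi^{\otimes m}|=\EE_{z\sim p^{\otimes m}}|e_z\rangle\langle e_z| .
\]
By Lemma~\ref{lem:exact}, $\EE_{z\sim p^{\otimes m}}A(z)=G(p)$. Lemma~\ref{lem:transfer} completes the proof.
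\end{proof}

\section{The Lower Bound on the Classical Bias for Boolean Inputs}\label{sec:bool}

\begin{proof}[Proof of Theorem~\ref{th:bool}]
Let $G(p)$ be the mean of $g$ when the bits are independently $1$ with probability $p$. It has degree at most $d$ and satisfies $|G|\le1$ on $[0,1]$. Expand it as
\[
G(p)=\sum_{j=0}^mA_j\binom mjp^j(1-p)^{m-j}.
\]
By Lemma~\ref{lem:transfer} with $A(z)=A_{|z|}$, it suffices to bound the $A_j$. We have $A_0=G(0)$ and $A_m=G(1)$. For $0<j<m$, put $q=j/m$, $X=qe^{i\psi}$ and $X'=(1-q)e^{-i\psi}$. Extracting a Fourier coefficient in $\psi$ gives
\[
|A_j|\binom mjq^j(1-q)^{m-j}\le\frac1\pi\int_0^\pi|X+X'|^m\,\Big|G\Big(\frac X{X+X'}\Big)\Big|\,d\psi .
\]
Let $s=2\sqrt{q(1-q)}\sin\psi$, so that $|X+X'|^2=1-s^2$. Write $X/(X+X')=\sin^2(\theta/2)$. By Fact~\ref{fact:cosh}, $\cosh(\operatorname{Im}\theta)=(1-s^2)^{-1/2}$.

The function $G(\sin^2(\theta/2))$ is a trigonometric polynomial of degree at most $d$, bounded by $1$ on the real line. By the maximum principle, its modulus is at most $e^{d|\operatorname{Im}\theta|}$. So the integrand is at most
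\[
(1+s)^{(m+d)/2}(1-s)^{(m-d)/2}\le\exp\Big(E-\frac m2\Big(s-\frac dm\Big)^2\Big).
\]
The last step is Pinsker's inequality for Bernoulli distributions with parameters $(1+d/m)/2$ and $(1+s)/2$.

Put $L=2\sqrt{mq(1-q)}$ and $r=d/\sqrt m$. Stirling's formula gives $\binom mjq^j(1-q)^{m-j}=\Omega(1/L)$. Substituting $v=L\sin\psi$, we get
\[
|A_j|=O(e^E)\int_0^Le^{-(v-r)^2/2}\frac{L\,dv}{\sqrt{L^2-v^2}}
\le O(e^E)\int_0^Le^{-(v-r)^2/2}\Big(1+\sqrt{\frac v{L-v}}\Big)dv .
\]
Now $\sqrt v\,e^{-(v-r)^2/4}=O(1+\sqrt r)$, and $\int_{\mathbb{R}}e^{-(v-r)^2/4}|L-v|^{-1/2}dv=O(1)$ uniformly in $r$ and $L$. Since $r^2\le2E$, we conclude that $|A_j|=O((1+E)^{1/4}e^E)$.
\end{proof}

\section{The Upper Bound on the Classical Bias}\label{sec:hard}

Fix $T$ and $m\ge d=2T$ with $E\ge1$. In the proof of Theorem~\ref{th:hard}, $o(1)$ refers to $n\to\infty$ and is uniform over all algorithms.

We use the standard analysis of Grover's iteration \cite{BHMT02}. If $|x|/n=\sin^2(\theta/2)$, then after $t$ iterations the overlap with the uniform state is $\cos t\theta$. Testing for that state gives a $t$-query algorithm with signed mean $\cos2t\theta$.

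\subsection{The Fourier Coefficients of a Classical Algorithm}

Consider an adaptive $m$-query classical algorithm with bias $\delta$ for a symmetric Boolean function. We may assume that it reads exactly $m$ distinct positions. We may also permute its input at random, which does not decrease the bias. Its answers are then a sample without replacement, so its signed mean at weight $w$ is $B_n(w/n)$, where
\[
B_n(p)=\sum_{j=0}^mA_j\binom mj\frac{(np)^{\underline j}\,(n-np)^{\underline{m-j}}}{n^{\underline m}},\qquad|A_j|\le1 .
\]
Here underlined exponents denote falling factorials. The coefficients of $B_n$ differ by $o(1)$ from those of $B(p)=\sum_jA_j\binom mjp^j(1-p)^{m-j}$.

Write $V(\theta)=B(\sin^2(\theta/2))=\sum_lc_le^{il\theta}$, so that $c_{-l}=c_l$. By Fact~\ref{fact:cosh}, $|V(\theta-i\eta)|\le\cosh^m\eta$. For an integer $r\ge1$ and $\eta\ge0$, this gives
\[
|c_{rd}|\le e^{-rd\eta}\cosh^m\eta\le(e^{-d\eta}\cosh^m\eta)^r .
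\]
By Fact~\ref{fact:E},
\begin{equation}\label{eq:decay}
|c_{rd}|\le e^{-rE}.
\end{equation}

\subsection{The Partial Case}

\begin{proof}[Proof of Theorem~\ref{th:hard}(a)]
For $0\le j\le d$, let $w_j$ be an integer nearest to $n\sin^2(j\pi/2d)$. These are distinct for large $n$. Define $f(x)=j\bmod2$ when $|x|=w_j$, and leave $f$ undefined elsewhere. The signed mean $\cos d\theta$ gives $\delta_Q(f,T)=1/2-o(1)$.

For a classical algorithm with bias $\delta$, we have $(-1)^jV(j\pi/d)\ge2\delta-o(1)$. This holds for all $0\le j<2d$, since $V$ is even and $2\pi$-periodic. Averaging over these $j$ keeps only the frequencies that are odd multiples of $d$. By \eqref{eq:decay},
\[
\delta\le\sum_{r\ge1\text{ odd}}e^{-rE}+o(1)=\frac{e^{-E}}{1-e^{-2E}}+o(1),
\]
which is less than $2e^{-E}$ for large $n$.
\end{proof}

\subsection{The Total Case}

\begin{proof}[Proof of Theorem~\ref{th:hard}(b)]
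Put $\theta_j=(j+\frac12)\pi/d$ and $p_j=\sin^2(\theta_j/2)$. For $0\le j<d$, choose $z_j\in\mathbb{Z}+\frac12$ with $|z_j-np_j|\le\frac12$ and $z_{d-1-j}=n-z_j$. Let
\[
P_n(p)=2^{2d-1}\prod_{j=0}^{d-1}\Big(\frac{z_j}n-p\Big).
\]
Define $f(x)=0$ if $P_n(|x|/n)>0$, and $f(x)=1$ otherwise. The polynomials $P_n$ converge coefficientwise to the polynomial $P$ with $P(\sin^2(\theta/2))=\cos d\theta$.

\emph{The quantum bias.}
Since $P_n(1-p)=P_n(p)$, we can write $P_n(\sin^2(\theta/2))=\sum_{t=0}^T\gamma_t\cos2t\theta$, with $\sum_t|\gamma_t|=1+o(1)$. Choose $t$ with probability proportional to $|\gamma_t|$, run $t$ Grover iterations, and flip the answer if $\gamma_t<0$. The signed mean is $P_n(|x|/n)/\sum_t|\gamma_t|$.

The zeros of $P$ are simple, with $|P'(p_j)|=2d/\sin\theta_j\ge2d$. Every point $w/n$ with $w\in\mathbb{Z}$ is at distance at least $1/(2n)$ from the zeros of $P_n$. Hence $|P_n(w/n)|\ge(d-o(1))/n$ for $0\le w\le n$, and
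\[
n\,\delta_Q(f,T)\ge d/2-o(1).
\]

\emph{The classical bias.}
The sign $(-1)^f$ changes from $(-1)^j$ to $(-1)^{j+1}$ between the weights $z_j-\frac12$ and $z_j+\frac12$. For an algorithm with bias $\delta$, the mean value theorem applied to $B_n$ gives $(-1)^{j+1}B'(p_j)\ge4n\delta-o(1)$. Therefore
\[
(-1)^{j+1}V'(\theta_j)\ge2n\delta\,|\sin\theta_j|-o(1).
\]
This extends to $0\le j<2d$, since $V'$ is odd and $2\pi$-periodic. Average over these $j$. The mean of $|\sin\theta_j|$ is $1/(d\sin(\pi/2d))\ge2/\pi$. On the left, only odd multiples of $d$ survive among the frequencies. By \eqref{eq:decay},
\[
\frac4\pi\,n\delta\le2d\sum_{r\ge1\text{ odd}}re^{-rE}+o(1).
\]
Combining the two estimates,
\[
\frac{\delta_C(f,m)}{\delta_Q(f,T)}\le\pi e^{-E}\,\frac{1+e^{-2E}}{(1-e^{-2E})^2}+o(1).
\]
For $E\ge1$ the main term is less than $4.8e^{-E}$, so any sufficiently large $n$ works.
\end{proof}

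\begin{proof}[Proof of Corollary~\ref{cor:main}]
The lower bound is Theorem~\ref{th:main}. The upper bound is Theorem~\ref{th:hard}(b) when $E\ge1$. When $E<1$, constant functions give $\rho\le1\le5e^{-E}$. Parts (a) and (c) follow from Fact~\ref{fact:E}. For (b), note that $\rho$ is nondecreasing in $m$. At $m=\lceil\mu T^2/\ln T\rceil$ with $\mu>0$ fixed, we have $E=(2/\mu+o(1))\ln T$, and therefore $\rho(T,m)=T^{-2/\mu+o(1)}$.
\end{proof}

\section{Conclusion}\label{sec:con}

For all $m\ge2T$, the worst loss in bias when $T$ quantum queries to a symmetric function are replaced by $m$ classical queries is $\exp(E+O(\log(2+E)))$. Total Boolean functions attain this exponent, and neither promises nor larger alphabets increase it. We have not determined the polynomial prefactor. For Boolean inputs our two bounds differ by $O((1+E)^{1/4})$, and we do not know whether larger alphabets require a larger prefactor. Our simulation bounds queries only, and we make no claim about its running time.

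\begin{thebibliography}{BMTW19}

\bibitem[AA14]{AA14} S. Aaronson and A. Ambainis. The need for structure in quantum speedups. \emph{Theory of Computing} 10, 2014.

\bibitem[Ami26]{Ami26} E. Amidi. Symmetric quantum speedups come in even powers, and one quantum query has a sharp classical cost. arXiv:2612.25043, 2026.

\bibitem[BBC+01]{BBC+01} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf. Quantum lower bounds by polynomials. \emph{Journal of the ACM} 48(4), 2001.

\bibitem[BHMT02]{BHMT02} G. Brassard, P. H{\o}yer, M. Mosca and A. Tapp. Quantum amplitude amplification and estimation. \emph{Contemporary Mathematics} 305, 2002.

\bibitem[BMTW19]{BMTW19} A. Bogdanov, N. S. Mande, J. Thaler and C. Williamson. Approximate degree, secret sharing, and concentration phenomena. arXiv:1906.00326, 2019.

\bibitem[Cha19]{Cha19} A. Chailloux. A note on the quantum query complexity of permutation symmetric functions. \emph{ITCS}, 2019.

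\bibitem[Hal46]{Hal46} P. R. Halmos. The theory of unbiased estimation. \emph{Annals of Mathematical Statistics} 17, 1946.

\bibitem[HL11]{HL11} A. W. Harrow and D. W. Leung. A communication-efficient nonlocal measurement with application to communication complexity and bipartite gate capacities. \emph{IEEE Transactions on Information Theory} 57, 2011.

\bibitem[HLYZ26]{HLYZ26} Y. Huang, L. Li, Z. Ye and S. Zheng. Optimal separations between randomized and quantum query complexity under permutation symmetry. arXiv:2611.08919, 2026.

\bibitem[LMR14]{LMR14} S. Lloyd, M. Mohseni and P. Rebentrost. Quantum principal component analysis. \emph{Nature Physics} 10, 2014.

\bibitem[Lyc78]{Lyc78} T. Lyche. A note on the condition numbers of the B-spline bases. \emph{Journal of Approximation Theory} 22, 1978.

\bibitem[MNR08]{MNR08} A. Montanaro, H. Nishimura and R. Raymond. Unbounded-error quantum query complexity. \emph{ISAAC}, 2008.

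\bibitem[PYY23]{PYY23} S. Podder, P. Yao and Z. Ye. On the fine-grained query complexity of symmetric functions. arXiv:2309.11279, 2023.

\bibitem[SGSV24]{SGSV24} E. Schoute, D. Grinko, Y. Suba\c{s}{\i} and T. Volkoff. Quantum programmable reflections. arXiv:2411.03648, 2024.

\bibitem[TWZ25]{TWZ25} E. Tang, J. Wright and M. Zhandry. Conjugate queries can help. arXiv:2510.07622, 2025.

\bibitem[Wil21]{Wil21} C. Williamson. Sharp indistinguishability bounds from non-uniform approximations. arXiv:2103.07842, 2021.

\bibitem[Wil26]{Wil26} C. Williamson. Symmetric bounded indistinguishability: hypergeometric smoothing and Hahn polynomials. arXiv:2605.13771, 2026.

\bibitem[Zha19]{Zha19} M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. \emph{CRYPTO}, 2019.

\end{thebibliography}

\end{document}
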